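\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand\cO{{\mathcal O}}
\newcommand\cI{{\mathcal I}}
\newcommand\cV{{\mathcal V}}
\newcommand\NN{{\mathbb N}}

\title[Observable actions without quotients]{A short proof of the
characterization of observable actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An action of an affine algebraic group $G$ on an irreducible affine
variety $X$ is \emph{observable} when each nonzero $G$-stable ideal of
$\Bbbk[X]$ contains a nonzero invariant. Renner and Rittatore proved
that this happens exactly when general orbits are closed and every
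rational invariant is a quotient of regular invariants. We give a short
proof, valid in every characteristic and for disconnected groups, in
which no quotient variety appears. The required invariant is obtained
by solving a linear system over $\Bbbk(X)$ and clearing denominators.
Its construction rests only on Hilbert's basis theorem and
Nullstellensatz.
\end{abstract}

\maketitle

\section{Introduction}

Observability goes back to Bialynicki-Birula, Hochschild and Mostow
\cite{BHM}, who showed that all finite dimensional representations of a
closed subgroup $H\subset G$ embed in representations of $G$ precisely
when $G/H$ is quasi-affine. Renner and Rittatore \cite{RR} extended the
notion from subgroups to actions on affine varieties. An account of
both developments can be found in \cite{F}. The purpose of this paper
is to simplify the proof of the main theorem of \cite{RR}.

Let us fix the notation. The base field $\Bbbk$ is algebraically
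closed, of any characteristic. Throughout, $G$ is a smooth affine
algebraic group, not necessarily connected, acting regularly on an
affine variety $X$. Except in Section~\ref{sec:red}, $X$ is
irreducible. We write $\cO(x)$ for the orbit of $x$, $\cV(I)$ for the
zero set of an ideal $I$, $\cI(Y)$ for the ideal of a subset $Y$, and
$X_f$ for the set where the function $f$ does not vanish. The group
acts on $\Bbbk[X]$ and $\Bbbk(X)$ by $(g\cdot f)(x)=f(g^{-1}x)$. The
field of fractions of a domain $A$ is written $[A]$.

The theorem in question, \cite[Thm.~3.10]{RR}, says that the action is
observable if and only if $\bigl[\Bbbk[X]^G\bigr]=\Bbbk(X)^G$ and the
closed orbits of maximal dimension cover a nonempty open set. The
substance lies in the sufficiency of these conditions. The proof in
\cite{RR}, which is the only one we know of, first uses Grosshans'
localization theorem \cite{G} to make $\Bbbk[X]^G$ finitely generated.
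It then compares the spectrum of this algebra with the geometric
quotient of an open set given by Rosenlicht's theorem \cite{R}, and
identifies the general fibers of
$X\to\operatorname{Spec}\Bbbk[X]^G$ by counting dimensions
\cite[Thm.~3.7]{RR}. Finally, observability is carried back from a
principal open set to $X$ \cite[Prop.~3.2]{RR}.

We use none of these steps, and we never need to know that invariants
separate general orbits. Given a nonzero $G$-stable ideal $I$, we look
for $f_i\in I$ and $c_i\in\Bbbk(X)$ such that
\begin{equation}\label{eq:star}
c_1\,(g\cdot f_1)+\dots+c_s\,(g\cdot f_s)=1
\qquad\text{for all } g\in G. \tag{$*$}
\end{equation}
On a closed orbit that misses $\cV(I)$, some element of $I$ is
identically $1$. Generic freeness turns this into an identity
\eqref{eq:star}; see Proposition~\ref{prop:exist}. In a shortest such
identity the $c_i$ are invariant (Lemma~\ref{lem:short}), and an
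invariant common denominator of the $c_i$ then belongs to $I$. This
proves the theorem, and it requires only that the closed orbits be
dense; see Theorem~\ref{thm:main}. In Section~\ref{sec:red} we extend
the result to reducible varieties.

The tools are not new. Lemma~\ref{lem:free} is a case of the generic
freeness lemma of Hochster and Roberts \cite[Lemma~8.1]{HR}. We prove
it in full by the known method of leading monomials; compare \cite{B}
and \cite[Prop.~2.8]{CS}. Passing to a shortest relation is Artin's
device from Galois theory \cite{A}. Relations over $\Bbbk(X)$ among
the translates of functions also occur in work on Rosenlicht's theorem
and on invariant fields, for instance \cite{BGR,HK}. The proof that the
conditions are necessary is the one of Renner and Rittatore. Our
contribution is to observe that the inhomogeneous relation
\eqref{eq:star} leads directly to an invariant in $I$.

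\section{Preliminaries}

\begin{definition}[\cite{RR}]
The action of $G$ on $X$ is \emph{observable} if $I^G\neq(0)$ whenever
$I\subset\Bbbk[X]$ is a nonzero $G$-stable ideal. We write $X_{\max}$
for the union of the orbits of maximal dimension, and $\Omega(X)$ for
the union of those among them that are closed in $X$.
\end{definition}

For an action on any variety, $X_{\max}$ is open, and
$\overline{\cO(x)}\setminus\cO(x)$ is a union of orbits of dimension
less than $\dim\cO(x)$; see \cite[Lemma~3.7]{N}. These two standard
facts are needed only for the necessity of the conditions.

We also recall Dickson's lemma: \emph{every set $S\subset\NN^n$ has a
finite subset $S_0$ such that $S\subset S_0+\NN^n$}. This is Hilbert's
basis theorem for the ideal generated by the monomials with exponents
in $S$.

\begin{lemma}[Generic freeness]\label{lem:free}
Let $A$ be a domain, $B\subset C$ finitely generated commutative
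$A$-algebras, and $J$ an ideal of $B$. Then $(C/J)_a$ is a free
$A_a$-module for some nonzero $a\in A$.
\end{lemma}

\begin{proof}
Write $B=A[t_1,\dots,t_r]$ and $C=A[t_1,\dots,t_n]$, with $r\leq n$.
Order $\NN^n$ lexicographically, starting from the last coordinate.
This is a well-ordering, compatible with addition, in which
$\NN^r=\NN^r\times\{0\}$ is an initial segment. Say that a nonzero
$a\in A$ \emph{reduces} $\alpha\in\NN^n$ if
\[
a\,t^\alpha\in J+\sum_{\beta<\alpha}A\,t^\beta ,
\]
and let $S$ be the set of exponents that can be reduced.

Suppose that $a$ reduces $\alpha$. If $\alpha\in\NN^r$, then $a$
reduces all of $\alpha+\NN^r$, because $J$ is an ideal of $B$. If
$\alpha\notin\NN^r$, then $J\subset B\subset\sum_{\beta<\alpha}At^\beta$,
so the term $J$ can be dropped and $a$ reduces all of $\alpha+\NN^n$.
By Dickson's lemma, applied to $S\cap\NN^r$ and to $S\setminus\NN^r$,
finitely many elements of $A$ suffice to reduce all the exponents in
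$S$. Their product $a$ reduces each of them.

By induction along the order, the $t^\alpha$ with $\alpha\notin S$ now
span $(C/J)_a$. They are linearly independent, since the largest
exponent in a nontrivial relation would belong to $S$.
\end{proof}

\section{Observable actions and rational invariants}

We first produce an identity \eqref{eq:star}, and then make its
coefficients invariant.

\begin{proposition}\label{prop:exist}
Suppose that the union of the closed orbits is dense in $X$, and let
$I\subset\Bbbk[X]$ be a nonzero $G$-stable ideal. Then \eqref{eq:star}
holds for some $f_1,\dots,f_s\in I$ and $c_1,\dots,c_s\in\Bbbk(X)$.
\end{proposition}

\begin{proof}
Let $A=\Bbbk[X]$, and consider the $A$-algebra
$C=\Bbbk[G\times X]=\Bbbk[G]\otimes A$. For $f\in\Bbbk[X]$ define
$\widetilde f\in C$ by $\widetilde f(g,x)=f(g^{-1}x)$. Since
$f\mapsto\widetilde f$ is a homomorphism of $\Bbbk$-algebras,
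\[
B=\sum_{f\in\Bbbk[X]}A\widetilde f
\qquad\text{and}\qquad
J=\sum_{f\in I}A\widetilde f
\]
are, respectively, a finitely generated $A$-subalgebra of $C$ and an
ideal of $B$. Take $a$ as in Lemma~\ref{lem:free}, and fix a basis of
$(C/J)_a$ over $A_a=\Bbbk[X_a]$.

Let $x\in X_a\setminus\cV(I)$ be a point with closed orbit, and let
$\mathfrak m_x\subset A$ be its maximal ideal. The closed sets $\cO(x)$
and $\cV(I)$ are disjoint, so by the Nullstellensatz some $f\in I$
equals $1$ on $\cO(x)$. Then $1-\widetilde f$ vanishes on
$G\times\{x\}$, whence
\[
1\in J+\mathfrak m_xC .
\]
Thus the coordinates of the class of $1$ in $(C/J)_a$ vanish at $x$.
Such points $x$ are dense in $X_a$, so these coordinates are zero.
Therefore $a^m\in J$ for some $m$, say $a^m=\sum a_i\widetilde{f_i}$
with $a_i\in A$ and $f_i\in I$. Restricting to $\{g\}\times X$ gives
\eqref{eq:star}, with $c_i=a_i/a^m$.
\end{proof}

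\begin{lemma}\label{lem:short}
Among the identities \eqref{eq:star} with $f_i\in I$ and
$c_i\in\Bbbk(X)$, choose one with $s$ minimal. Then all the $c_i$ are
$G$-invariant.
\end{lemma}

\begin{proof}
Let $h\in G$ and put $d_i=h\cdot c_i-c_i$. Apply $h$ to the equation
\eqref{eq:star} for $h^{-1}g$, and subtract the equation for $g$. We
get $\sum d_i\,(g\cdot f_i)=0$ for all $g\in G$. If some $d_j$ were
nonzero, replacing each $c_i$ by $c_i-c_jd_i/d_j$ would preserve
\eqref{eq:star} and remove its $j$-th term.
\end{proof}

The equivalence of (a) and (b) below is the theorem of Renner and
Rittatore.

\begin{theorem}\label{thm:main}
For an action of an affine algebraic group $G$ on an irreducible affine
variety $X$, the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The action is observable.
\item[(b)] $\bigl[\Bbbk[X]^G\bigr]=\Bbbk(X)^G$, and $\Omega(X)$ has
nonempty interior.
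\item[(c)] $\bigl[\Bbbk[X]^G\bigr]=\Bbbk(X)^G$, and the union of the
closed orbits is dense.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) $\Longrightarrow$ (b). If $c\in\Bbbk(X)^G$, the ideal
$\{b\in\Bbbk[X]: bc\in\Bbbk[X]\}$ is nonzero and $G$-stable. It
contains an invariant $b\neq0$, and so
$c=(bc)/b\in\bigl[\Bbbk[X]^G\bigr]$. Next, take a nonzero invariant
$f\in\cI(X\setminus X_{\max})$ and let $x\in X_f$. As $f$ is constant
on $\overline{\cO(x)}$, this closure lies in $X_f\subset X_{\max}$. It
therefore contains no orbit of smaller dimension, and $\cO(x)$ is
closed. Hence $X_f\subset\Omega(X)$.

(b) $\Longrightarrow$ (c) holds because $X$ is irreducible.

(c) $\Longrightarrow$ (a). Let $I$ be a nonzero $G$-stable ideal. By
Proposition~\ref{prop:exist} and Lemma~\ref{lem:short}, with $g=1$, we
have $\sum c_if_i=1$ for some $f_i\in I$ and $c_i\in\Bbbk(X)^G$. Write
$c_i=b_i/b$ with $b_i,b\in\Bbbk[X]^G$ and $b\neq0$. Then
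$b=\sum b_if_i$ is a nonzero element of $I^G$.
\end{proof}

Examples in \cite[\S3]{RR} show that neither half of (b) can be
omitted. The two examples below concern the hypotheses used in
Proposition~\ref{prop:exist}.

\begin{example}
(1) For reductive $G$, one closed orbit of maximal dimension implies
observability \cite[Thm.~4.7]{RR}. In general, such an orbit cannot
replace the density assumption in (c). Let
$G=\Bbbk\rtimes\Bbbk^*$ act on $X=\{uz-tv=1\}\subset\Bbbk^4$ by
\[
(t,u,v,z)\longmapsto
\bigl(t,\ \lambda u,\ v+\mu u,\ \lambda^{-1}(z+\mu t)\bigr),
\qquad \lambda\in\Bbbk^*,\ \mu\in\Bbbk .
\]
Then $\Bbbk(X)^G=\Bbbk(t,u,z)^G=\Bbbk(t)=\bigl[\Bbbk[X]^G\bigr]$, and
$\{t=0\}$ is a closed orbit of dimension $2=\dim G$. But
$\Bbbk[X]^G=\Bbbk[t]$ meets the $G$-stable ideal $(u)$ only in $0$.

\medskip

\noindent (2) In (c) $\Longrightarrow$ (a), the algebraic structure of
$G$ serves only to make Lemma~\ref{lem:free} applicable. Without it
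the implication fails. Let $\Bbbk=\overline{\mathbb F}_p$, and let
$\mathbb Z$ act on $\Bbbk^*\times\Bbbk$ by the powers of
$(x,y)\mapsto(x,xy)$. All orbits are finite, hence closed. The regular
and rational invariants are $\Bbbk[x^{\pm1}]$ and $\Bbbk(x)$, and the
stable ideal $(y)$ contains no nonzero invariant.
\end{example}

\section{The reducible case}\label{sec:red}

The statement of \cite[Thm.~3.10]{RR} involves the field of fractions
of $\Bbbk[X]$, and so concerns irreducible varieties. Since
observability makes sense for every affine variety, we add the
corresponding statement when $X$ has several irreducible components
$X_i$. Here $\Bbbk(X)=\prod_i\Bbbk(X_i)$ is the total ring of
fractions. The open set of closed orbits must now be required to be
dense, as the action of $\Bbbk^*$ on $\Bbbk\sqcup\Bbbk^*$ by
multiplication shows.

\begin{theorem}
An action of $G$ on an affine variety $X$ is observable if and only if
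\begin{enumerate}
\item for every $c\in\Bbbk(X)^G$ there is $b\in\Bbbk[X]^G$, not a zero
divisor in $\Bbbk[X]$, such that $bc\in\Bbbk[X]^G$, and
\item the closed orbits cover a dense open subset of $X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that the action is observable, and let $Z_1,\dots,Z_m$ be the
distinct sets among the $GX_i$. Let $I$ be a $G$-stable ideal with
$\cV(I)$ nowhere dense. For each $j$, the nonzero $G$-stable ideal
$I\cap\cI\bigl(\bigcup_{l\neq j}Z_l\bigr)$ contains an invariant
$b_j\neq0$. Since $G$ permutes the components of $Z_j$ transitively,
$b_j$ vanishes identically on none of them. Hence $b=\sum b_j\in I^G$
is not a zero divisor. Taking for $I$ the ideal of denominators of $c$
gives (1). Now take for $I$ the ideal of the nowhere dense closed set
$\bigcup_j\bigl(Z_j\setminus(Z_j)_{\max}\bigr)$. If
$x\in X_b\cap Z_j$, then $\overline{\cO(x)}\subset(Z_j)_{\max}$, so
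$\cO(x)$ is closed. This gives (2).

Conversely, assume (1) and (2), and let $I$ be a nonzero $G$-stable
ideal. Choose a component $X_1\not\subset\cV(I)$, with stabilizer
$H\subset G$. In the proof of Proposition~\ref{prop:exist}, take
$A=\Bbbk[X_1]$ and $C=\Bbbk[G\times X_1]$, restrict the functions
$\widetilde f$, $f\in\Bbbk[X]$, to $G\times X_1$, and use points
$x\in X_1$. We obtain $f_i\in I$ and $c_i\in\Bbbk(X_1)$ with
\[
\sum c_i\,(g\cdot f_i)|_{X_1}=1\qquad\text{for all } g\in G .
\]
By the proof of Lemma~\ref{lem:short}, with $h\in H$, we may assume
that the $c_i$ are $H$-invariant. Extend $c_i$ to an element of
$\Bbbk(X)^G$, equal to $g\cdot c_i$ on $gX_1$ and to $0$ on the
components outside $GX_1$. By the displayed identity, $e=\sum c_if_i$
equals $1$ on every component of $GX_1$, and it is $0$ on the others.
So $e$ is a nonzero invariant. By (1), the $c_i$ have a common
invariant denominator $b$ that is not a zero divisor, and then
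$0\neq be\in I^G$.
\end{proof}

\end{document}
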